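\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{specialthm}{Theorem}
\renewcommand{\thespecialthm}{\Alph{specialthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^{n+1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ab}{{\bar\alpha}}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Layer potentials with DMO-type coefficients]{Layer potentials with
DMO-type coefficients: a short proof and a correction of the quantitative
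rectifiability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\mu$ be the gradient of the single layer potential of
$-\dv(A\nabla)$ in $\Rn$, $n\ge2$, where $A$ has double Dini mean
oscillation. Merlo, Mourgoglou and Puliatti stated that if a ball $B$ is
small, flat and doubling with exponent $\alpha$, $T_\mu$ is bounded on $B$,
and $T_\mu1$ is almost constant on $B$, then a big piece of $\mu|_B$ lies
on a uniformly rectifiable set. They stated the same for $T^*_\mu$.
\begin{enumerate}
\item We give a short proof of the full statement for $T^*_\mu$. The same
proof works for $T_\mu$ if $A$ is $\alpha$-H\"older continuous, or if $A$
is general and the mass of $\mu$ far from $B$ satisfies one more
inequality. No thin boundary is needed.
\item Without an extra assumption the statement for $T_\mu$ is false, even
for a scalar coefficient that is H\"older continuous of every order below
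$\alpha$.
\item We deduce their big pieces $Tb$ theorem for $T_\mu$ in a few lines
from the antisymmetric theorem of Nazarov, Treil and Volberg.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and state of the art}
Nazarov, Tolsa and Volberg \cite{NToV14} proved that an $n$-Ahlfors regular
measure in $\Rn$ with $L^2$-bounded Riesz transform is uniformly
rectifiable. For measures with no lower density bound, Girela-Sarri\'on and
Tolsa \cite{GT18} found a local substitute: boundedness and small
oscillation of the Riesz transform on a flat ball force a big piece of the
measure to lie on a uniformly rectifiable set. This is a key step in the
two-phase problem for harmonic measure \cite{AMTV19}. See \cite{To25} for a
recent refinement.

For elliptic measure, the Riesz transform is replaced by the gradient of
the single layer potential. Puliatti \cite{Pu19} treated H\"older
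coefficients by reworking the proof of \cite{GT18}. Molero, Mourgoglou,
Puliatti and Tolsa \cite{MMPT23} reached coefficients of Dini mean
oscillation type by perturbation from the Riesz transform, under additional
hypotheses on a large dilate of the ball. The first main theorem of Merlo,
Mourgoglou and Puliatti \cite{MMP25} is stated without those hypotheses,
and their second is a big pieces $Tb$ theorem. These two results are our
subject.

\subsection{Motivation and setting}
Let $n\ge2$ and let $A$ be a real matrix function on $\Rn$, not necessarily
symmetric, with $\langle A\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$ and
$|A\xi|\le\Lambda|\xi|$. Put
\[
w_A(t)=\sup_x\fint_{B(x,t)}\Bigl|A-\fint_{B(x,t)}A\Bigr|,\qquad
\fI_f(t)=\int_0^tf(s)\,\frac{ds}s,\qquad \omega=\min(1,\fI_{w_A}).
\]
\emph{We always assume that $\fI_\omega(1)<\infty$.} This is the class
$\mathrm{DDMO}_s$ of \cite{MMP25}. Since $A$ is bounded, it coincides with
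the class $\widetilde{\mathrm{DMO}}_d$ used there, for every $d>0$. Given
$\alpha\in(0,1)$, we set
\[
\ab=\frac{1+\alpha}2,\qquad
\vp(t)=t^{\ab}\int_t^\infty\omega(s)\,\frac{ds}{s^{1+\ab}}.
\]

Let $\Gamma_A$ be the fundamental solution of $L_A=-\dv(A\nabla)$, and let
\[
T_\mu f(x)=\int\nabla_1\Gamma_A(x,y)f(y)\,d\mu(y),\qquad
T^*_\mu f(x)=\int\nabla_1\Gamma_A(y,x)f(y)\,d\mu(y).
\]
The components of $T^*_\mu$ are the adjoints of those of $T_\mu$. As in
\cite{MMP25}, operator norms are suprema over the truncations
$|x-y|>t$, and pointwise values are principal values. The Riesz transform
$\cR_\mu$ has kernel $\cK(x-y)$, where $\cK(z)=z/|z|^{n+1}$.

For an open ball $B$ with center $x_B$ and radius $r(B)$, and an $n$-plane
$L$, write
\begin{gather*}
\Theta_\mu(B)=\frac{\mu(B)}{r(B)^n},\qquad
P_{\alpha,\mu}(B)=\sum_{j\ge0}2^{-\alpha j}\Theta_\mu(2^jB),\\
\beta^L_{\mu,1}(B)=\int_B\frac{\dist(x,L)}{r(B)^{n+1}}\,d\mu(x).
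\end{gather*}
We say that $\mu$ has \emph{growth $c_0$} if $\mu(B(x,s))\le c_0s^n$ for
all $x$ and $s$. Uniform $n$-rectifiability (UR) is meant in the sense of
David and Semmes.

\subsection{Main results I: the quantitative rectifiability criterion}
Let $\mu$ be a Radon measure with $\diam(\supp\mu)\le R$, let $B$ be a ball
centered on $\supp\mu$, and let $S$ stand for $T$ or $T^*$. The hypotheses
of \cite[Theorem 1.1]{MMP25} are the following.
\begin{enumerate}
\item $r(B)\le\lambda$.
\item $P_{\alpha,\mu}(B)\le\fC_1\Theta_\mu(B)$.
\item $\Theta_\mu(B(x,s))\le\fC_2\Theta_\mu(B)$ for $x\in B$ and
$0<s<2r(B)$.
\item $\mu(\{x\in2B:\dist(x,\partial B)\le t\,r(B)\})\le\fC_3\,t\,\mu(2B)$
for $t>0$.
\item $\|S_{\mu|_B}\|_{L^2(\mu|_B)\to L^2(\mu|_B)}\le\fC_4\Theta_\mu(B)$.
\item $\beta^L_{\mu,1}(B)\le\delta\,\Theta_\mu(B)$ for some $n$-plane $L$
through $x_B$.
\item $\int_B|S_\mu1-\fint_BS_\mu1\,d\mu|^2\,d\mu
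\le\tau\,\Theta_\mu(B)^2\mu(B)$.
\end{enumerate}
That theorem asserts that, for small $\delta,\tau,\lambda$, some UR set
carries a fixed proportion of $\mu(B)$. For $S=T$ the assertion cannot be
proved as it stands, because it is false (Theorem \ref{thm:example}). We
prove it in full for $S=T^*$, and in corrected form for $S=T$.

\begin{theorem}\label{thm:main}
Assume \textup{(1)--(3)}, \textup{(5)--(7)}, and one of the following:
\begin{itemize}
\item[(a)] $S=T^*$;
\item[(b)] $S=T$ and $\sup_{0<t\le1}t^{-\alpha}w_A(t)<\infty$;
\item[(c)] $S=T$ and
$\displaystyle\vp(r(B))\int_{\Rn\setminus B}\frac{d\mu(y)}{|y-x_B|^n}
\le\tau\,\Theta_\mu(B)$.
\end{itemize}
If $\delta,\tau,\lambda$ are small enough, there is a uniformly
$n$-rectifiable set $\Sigma$ with $\mu(B\cap\Sigma)\ge\theta\mu(B)$. The
smallness thresholds, the constant $\theta>0$ and the UR constants depend
only on $n,\Lambda,\alpha,R,\fC_1,\fC_2,\fC_4$ and the modulus $w_A$.
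\end{theorem}

The dependence on $w_A$ is also present, implicitly, in \cite{MMP25}. The
next theorem shows that the exponent in (b) cannot be lowered.

\begin{theorem}\label{thm:example}
Let $n\ge2$ and $\alpha\in(0,1)$. There exist a function
$a\colon\R\to[1,2]$, H\"older continuous of every order $\gamma<\alpha$, a
compactly supported Radon measure $\mu$, and balls $B_j=B(0,r_j)$ with
$r_j\to0$ and $0\in\supp\mu$, with the following property. For
$A(x)=a(x_{n+1})\,\mathrm{Id}$ and $S=T$, the balls $B_j$ satisfy
\textup{(2)--(7)} with $\fC_1,\dots,\fC_4$ independent of $j$, $\delta=2/j$
and $\tau=0$, but $\mu(B_j\cap\Sigma)=0$ for every uniformly
$n$-rectifiable set $\Sigma$.
\end{theorem}

\begin{remark}
Condition (c) holds for every admissible $A$ if $r(B)$ is small and
$\Theta_\mu(2^jB)\lesssim\Theta_\mu(B)$ for all $j\ge0$. Indeed, the
integral is then $\lesssim\Theta_\mu(B)\log(2R/r(B))$, and
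$\vp(t)\log\frac1t\le2\fI_\vp(\sqrt t)\to0$ as $t\to0$; see
\eqref{eq:phi}. The balls used in the two-phase theorems of \cite{MMP25}
fall under our alternatives. In their Theorem 1.5, $w_A(t)\lesssim
t^\gamma$ and $\alpha\le\gamma/2$, which gives (b). In their Theorem 1.6,
$\mu(B)\approx\mu(\Rn)$, which gives (c) for small balls. We do not
re-examine the remaining steps of those applications.
\end{remark}

Let us explain the simplification. In \cite{MMP25}, $T_\mu1$ is compared
with $\cR_\mu1$ on the whole of $B$. This requires a H\"ormander-type
estimate for the difference of the two kernels outside $2B$, and an
estimate in $2B\setminus B$ based on the David--Mattila lattice and on (4).
We never compare the two kernels outside $B$. Flatness provides a much
smaller ball, deep inside $B$, whose density is still comparable to
$\Theta_\mu(B)$. There the field generated by $\mu|_{\Rn\setminus B}$ is
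almost constant, by interior regularity. So we discard this part of $\mu$,
and apply \cite{GT18} to $\mu|_B$ on the small ball.

The choice of such a ball is borrowed from \cite[Section 3]{GT18}, where it
serves another purpose. Inside $B$ we follow the strategy of
\cite{MMPT23}: freeze the coefficients (an idea taken there from
\cite{KS11}), expand in convolution kernels, and absorb. We prove what is
needed from scratch, with a Taylor series in the matrix in place of
spherical harmonics. No result of \cite{MMPT23} or \cite{MMP25} is used.
Besides classical elliptic theory, the proof of Theorem \ref{thm:main} uses
the gradient bound of Dong and Kim and two theorems on the Riesz transform.
They are Theorems \ref{thm:DK}, \ref{thm:DT} and \ref{thm:GT} below, and
the argument of \cite{MMP25} depends on all three as well.

\subsection{Main results II: the big pieces $Tb$ theorem}
Let $\mathcal D(w)$ be the dyadic lattice translated by $w\in\Rn$, and let
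$T_*\nu(x)=\sup_{t>0}|\int_{|x-y|>t}\nabla_1\Gamma_A(x,y)\,d\nu(y)|$. The
following is \cite[Theorem 1.2]{MMP25}.

\begin{theorem}\label{thm:Tb}
Let $\mu$ be a finite measure supported on a compact set $F\subset\Rn$,
with $\diam(\supp\mu)\le R$, and let $\nu=b\mu$ with
$\|b\|_{L^\infty(\mu)}\le c_b$. Let $\mathfrak T_w$ be the union of the
maximal cubes $Q\in\mathcal D(w)$ with $|\nu(Q)|\le c_{acc}\mu(Q)$. Suppose
that a measurable set $H$ and a number $\delta_0<1$ satisfy:
\begin{itemize}
\item[(i)] $H$ contains every ball $B(x,s)$ with $\mu(B(x,s))>c_0s^n$;
\item[(ii)] $\mu(H\cup\mathfrak T_w)\le\delta_0\mu(F)$ for all $w$;
\item[(iii)] $\int_{\Rn\setminus H}T_*\nu\,d\mu\le c_*\mu(F)$.
\end{itemize}
Then there is $G\subset F\setminus\bigcap_w(H\cup\mathfrak T_w)$ such that
$\mu(G)\ge c\,\mu(F)$, the measure $\mu|_G$ has growth $c_0$, and
$T_{\mu|_G}$ has norm at most $C$ on $L^2(\mu|_G)$. Here $c,C>0$ depend
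only on $n,\Lambda,w_A,R,c_0,c_b,c_*,c_{acc},\delta_0$.
\end{theorem}

In \cite{MMP25} the kernel is written as an almost antisymmetric kernel
plus an integrable error, and the proof of Nazarov, Treil and Volberg is
then adapted step by step. We keep the idea of splitting the kernel, but
choose a main part that is exactly antisymmetric and standard. Their
theorem then applies unchanged. We do not treat the abstract class of
operators in \cite[Section 4]{MMP25}. For local $Tb$ theorems without
antisymmetry, see \cite{MMP26}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the quoted results and all the PDE
estimates. Theorems \ref{thm:Tb}, \ref{thm:main} and \ref{thm:example} are
proved in Sections \ref{sec:Tb}, \ref{sec:rect} and \ref{sec:example},
respectively.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation and Dini functions}
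We assume $R\ge1$. Implicit constants may depend on
$n,\Lambda,\alpha,R,w_A$. We replace $A$ by its continuous representative,
which leaves $\Gamma_A$ unchanged and satisfies
$|A(x)-A(y)|\lesssim\omega(|x-y|)$; see \cite[Appendix A]{HwK20}.

Since $\vp(t)=\int_1^\infty\omega(tu)u^{-1-\ab}\,du$, the function $\vp$ is
non-decreasing, and
\begin{equation}\label{eq:phi}
\omega\le\vp,\qquad \vp(ut)\le u^{\ab}\vp(t)\ \ (u\ge1),\qquad
\vp(t)\lesssim\fI_\vp(t)<\infty.
\end{equation}
The finiteness follows from Fubini's theorem, because
$\fI_\omega(u)\le\fI_\omega(1)+\log u$ for $u\ge1$.

For a kernel $k$ and a measure $\nu$, let $\|k\|_{\nu,\ve}$ be the supremum
over $t\ge\ve$ of the $L^2(\nu)$ operator norms of
$f\mapsto\int_{|\cdot-y|>t}k(\cdot,y)f(y)\,d\nu(y)$. Put
$\|k\|_\nu=\sup_{\ve>0}\|k\|_{\nu,\ve}$. We identify a function $K(z)$ with
the kernel $K(x-y)$.

If $\nu(B(x,s))\le c_0s^n$ for all $s$, summing over dyadic annuli gives
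\begin{align}
\int_{|x-y|\le\rho}\frac{\vp(|x-y|)}{|x-y|^n}\,d\nu(y)
&\lesssim c_0\,\fI_\vp(\rho),\label{eq:S1}\\
\int\frac{t}{(t+|x-y|)^{n+1}}\,d\nu(y)&\lesssim c_0.\label{eq:S2}
\end{align}
If $\nu$ has growth $c_0$, Schur's test turns these into $L^2(\nu)$ bounds
for any kernel dominated by one of the two integrands.

\subsection{Quoted results}
The first result is \cite[Theorem 1.5]{DK17}, together with the $L^\infty$
estimate in its proof, after rescaling.

\begin{specialthm}[Dong--Kim]\label{thm:DK}
Let $s\le100R$ and let $u\in W^{1,2}(B(x,s))$ solve $L_Au=\dv g$. Let
$w_g(t)$ be the supremum of the mean oscillations of $g$ over the balls of
radius $t$ contained in $B(x,s)$. If the right side below is finite, then
$u\in C^1(B(x,s/4))$ and
\[
\sup_{B(x,s/4)}|\nabla u|\lesssim
\Bigl(\fint_{B(x,s)}|\nabla u|^2\Bigr)^{1/2}+\|g\|_\infty+\fI_{w_g}(s/4).
\]
\end{specialthm}

We call $K$ \emph{admissible} if it is odd and
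$|\nabla^jK(z)|\lesssim|z|^{-n-j}$ for $j=0,1,2$. The next result is
\cite[Corollary 1.4]{DT24}, which builds on \cite{Gi19}.

\begin{specialthm}[D\k{a}browski--Tolsa]\label{thm:DT}
If $\sigma$ is a Radon measure in $\Rn$ without atoms and $K$ is
admissible, then $\|K\|_\sigma\le C\|\cK\|_\sigma$, where $C$ depends only
on $n$ and the admissibility constants.
\end{specialthm}

The following is a special case of \cite[Theorem 1.1 and Section
2.4]{GT18}.

\begin{specialthm}[Girela-Sarri\'on--Tolsa]\label{thm:GT}
For every $C_0\ge1$ there are $\ve_0,\theta_0\in(0,1)$ with the following
property. Let $\sigma$ be a finite measure with growth $C_0$ and
$\|\cK\|_\sigma\le C_0$. Then $\cR_\sigma1$ exists $\sigma$-a.e.\ as a
principal value. Suppose that a ball $B'$, an $n$-plane $L'$ through its
center and a vector $v$ satisfy
\[
\Theta_\sigma(B')\ge C_0^{-1},\qquad\beta^{L'}_{\sigma,1}(B')\le\ve_0,\qquad
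\fint_{B'}|\cR_\sigma1-v|^2\,d\sigma\le\ve_0.
\]
Then $\sigma(B'\cap\Sigma')\ge\theta_0\sigma(B')$ for some UR set
$\Sigma'$, with constants depending only on $n$ and $C_0$.
\end{specialthm}

The last result is needed only for Theorem \ref{thm:Tb}. It comes from
\cite{NTrV99,Vo03}. It is written out for the Cauchy kernel in
\cite[Theorem 5.1]{To14}, and is used for general antisymmetric kernels in
\cite{MMT18}, for example. In \cite{To14} the exceptional set is a union of
cubes of $\mathcal D(w)$, as every open set is.

\begin{specialthm}[Nazarov--Treil--Volberg]\label{thm:NTV}
Let $\tilde k$ be a vector-valued kernel such that
$\tilde k(x,y)=-\tilde k(y,x)$ and
\[
|\tilde k(x,y)|+|x-y|\,|\nabla\tilde k(x,y)|\le C_1|x-y|^{-n}.
\]
Then Theorem \ref{thm:Tb} holds for open sets $H$ when $T$ is replaced by
the operator with kernel $\tilde k$. The constants depend only on
$n,C_1,c_0,c_b,c_*,c_{acc},\delta_0$.
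\end{specialthm}

\subsection{The gradient of the fundamental solution}
Recall that $\Gamma_A(x,y)=\Gamma_{A^T}(y,x)\approx|x-y|^{1-n}$; see
\cite{LSW63,GW82,HK07}. For a constant elliptic matrix $E$ with symmetric
part $E_s$, we have $\nabla_1\Gamma_E(x,y)=K_E(x-y)$, where
\begin{equation}\label{eq:KE}
K_E(z)=-\frac{c_n}{\sqrt{\det E_s}}\,
\frac{E_s^{-1}z}{\langle E_s^{-1}z,z\rangle^{(n+1)/2}}.
\end{equation}
This kernel is odd, homogeneous of degree $-n$, and smooth in $(E,z)$. In
particular, $|K_E(z)-K_{E'}(z)|\lesssim|E-E'|\,|z|^{-n}$.

\begin{lemma}\label{lem:freeze}
Let $s\le100R$. Suppose that $u\in W^{1,2}(B(x,s))$, and that $L_Au=0$ and
$L_{A(x)}h=0$ in $B(x,s)$. Put
$N=\sup_{B(x,s)}(|\nabla h|+s|\nabla^2h|)$. Then
\begin{multline*}
\sup_{B(x,s/8)}|\nabla(u-h)|\lesssim\omega(s)N\\
+\min\Bigl\{\Bigl(\fint_{B(x,s)}|\nabla(u-h)|^2\Bigr)^{1/2},\
\frac1s\sup_{B(x,s)}|u-h|\Bigr\}.
\end{multline*}
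\end{lemma}

\begin{proof}
We have $L_A(u-h)=\dv g$ with $g=(A-A(x))\nabla h$. Moreover,
$|g|\lesssim\omega(s)N$ and $w_g(t)\lesssim(w_A(t)+\omega(s)t/s)N$. Apply
Theorem \ref{thm:DK} in $B(x,s/2)$. For the second term in the minimum, use
Caccioppoli's inequality as well.
\end{proof}

Taking $h=0$, for $A$ and for $A^T$, we get
\begin{equation}\label{eq:size}
|\nabla_1\Gamma_A(x,y)|+|\nabla_2\Gamma_A(x,y)|\lesssim|x-y|^{-n},\qquad
0<|x-y|\le100R.
\end{equation}
From now on,
\[
k(x,y)=\nabla_1\Gamma_A(x,y),\qquad k^*(x,y)=-\nabla_1\Gamma_A(y,x).
\]

\begin{lemma}\label{lem:kernel}
Let $0<s=|x-y|\le2R$ and $t=|x-x'|\le s/100$. Then
\begin{gather}
|k(x,y)-K_{A(x)}(x-y)|+|k^*(x,y)-K_{A(x)}(x-y)|\lesssim\vp(s)\,s^{-n},
\label{eq:frozen}\\
|k(x,y)-k(x',y)|\lesssim\bigl((t/s)^{\ab}+\vp(t)\bigr)s^{-n},
\label{eq:smooth}\\
|k^*(x,y)-k^*(x',y)|\lesssim(t/s)\,s^{-n}.\label{eq:smooth*}
\end{gather}
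\end{lemma}

\begin{proof}
Let $E=A(x)$ and $u=\Gamma_A(\cdot,y)$.

\emph{Proof of \eqref{eq:frozen}.} Put $h=\Gamma_E(\cdot,y)$. Fix
$\xi\in B(x,s/2)$ and put $v=\Gamma_A(\xi,\cdot)$. Test $L_Eh=\delta_y$
with $v$ and $L_{A^T}v=\delta_\xi$ with $h$, and subtract. This gives
\[
u(\xi)-h(\xi)=\int(E-A)\nabla h\cdot\nabla v.
\]
The testing is justified by cutting off and mollifying. Indeed, near each
pole one gradient is bounded and the other is integrable. For large $\rho$,
on $\{|z-y|\approx\rho\}$ both functions are $O(\rho^{1-n})$ and, by
Caccioppoli's inequality, their gradients are $O(\rho^{-n})$ in $L^2$ mean.

By \eqref{eq:size}, the ball $B(y,4s)$ contributes at most a constant times
\[
\omega(5s)\int|z-y|^{-n}|z-\xi|^{-n}\,dz\lesssim\vp(s)s^{1-n}.
\]
For $j\ge2$, Caccioppoli's inequality and \eqref{eq:phi} show that the
annulus $\{2^js\le|z-y|<2^{j+1}s\}$ contributes
\[
\lesssim\omega(2^{j+2}s)(2^js)^{1-n}\lesssim2^{-j(n-1-\ab)}\vp(s)s^{1-n}.
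\]
As $n\ge2$, we conclude that $|u-h|\lesssim\vp(s)s^{1-n}$ in $B(x,s/2)$.
Lemma \ref{lem:freeze} in this ball gives \eqref{eq:frozen} for $k$. For
$k^*$, exchange $x$ and $y$, and use that $K_{A(y)}$ is odd and
$|A(x)-A(y)|\lesssim\omega(s)$.

\emph{Proof of \eqref{eq:smooth}.} This is Campanato's iteration, as in
\cite{DK17}. For $\rho\le s/2$, let $\Phi(\rho)$ be the $L^2$ mean
oscillation of $\nabla u$ on $B(x,\rho)$. Let $h_\rho$ solve $L_Eh_\rho=0$
in $B(x,\rho)$ with the boundary values of $u$. By the energy estimate and
\eqref{eq:size}, the $L^2$ mean of $\nabla(u-h_\rho)$ on $B(x,\rho)$ is
$\lesssim\omega(\rho)s^{-n}$. Interior estimates for $h_\rho$ now give
\[
\Phi(q\rho)\le Cq\,\Phi(\rho)+C_q\,\omega(\rho)s^{-n},\qquad0<q\le1/2.
\]
Fix $q$ with $Cq\le q^{\ab}$ and iterate, starting from
$\Phi(s/2)\lesssim s^{-n}$. Since
$\sum_{i\ge1}q^{i\ab}\omega(q^{-i}\rho)\lesssim\vp(\rho)$, we obtain
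\[
\Phi(\rho)\lesssim\bigl((\rho/s)^{\ab}+\vp(\rho)\bigr)s^{-n}.
\]
Finally, apply Lemma \ref{lem:freeze} in $B(x,16t)$ to $u$ and the linear
function $z\mapsto p\cdot z$, where $p=\fint_{B(x,16t)}\nabla u$. It gives
$|\nabla u-p|\lesssim\Phi(16t)+\omega(16t)s^{-n}$ in $B(x,2t)$, and
\eqref{eq:smooth} follows.

\emph{Proof of \eqref{eq:smooth*}.} For a unit vector $e$ and
$0<\ve<s/4$, the function
$\ve^{-1}(\Gamma_A(y+\ve e,\cdot)-\Gamma_A(y,\cdot))$ is annihilated by
$L_{A^T}$ in $B(x,s/2)$. It is $O(s^{-n})$ there, by \eqref{eq:size}. By
Lemma \ref{lem:freeze} for $A^T$ with $h=0$, its gradient is $O(s^{-n-1})$
in $B(x,s/16)$. Let $\ve\to0$.
\end{proof}

The term $\vp(t)$ in \eqref{eq:smooth} does not decay as $s$ grows, and it
has no counterpart in \eqref{eq:smooth*}. This is the only difference
between $T$ and $T^*$ in what follows.

\section{The big pieces $Tb$ theorem}\label{sec:Tb}

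\begin{proof}[Proof of Theorem \ref{thm:Tb}]
Take $\alpha=1/2$ in the definition of $\vp$. Let $\psi\ge0$ be smooth,
supported in $B(0,1)$ and of integral one. The matrices
$A_t=A*(t^{-n-1}\psi(\cdot/t))$ have the same ellipticity constant as $A$,
and $|\nabla A_t|+|\partial_tA_t|\lesssim1/t$. Define
\[
\tilde k(x,y)=K_{E(x,y)}(x-y),\qquad
E(x,y)=A_{|x-y|}\Bigl(\frac{x+y}2\Bigr).
\]
Since $E(x,y)=E(y,x)$ and $|\nabla E(x,y)|\lesssim|x-y|^{-1}$, the kernel
$\tilde k$ satisfies the assumptions of Theorem \ref{thm:NTV}. Also
$|E(x,y)-A(x)|\lesssim\omega(2|x-y|)$, so \eqref{eq:frozen} gives
\begin{equation}\label{eq:anti}
|k(x,y)-\tilde k(x,y)|\lesssim\vp(|x-y|)\,|x-y|^{-n},\qquad
x,y\in\supp\mu.
\end{equation}

Let $\widetilde T$ be the operator with kernel $\tilde k$. If
$x\in\supp\mu\setminus H$, then $\mu(B(x,s))\le c_0s^n$ for all $s$, by
(i). Thus \eqref{eq:anti} and \eqref{eq:S1} yield
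$\widetilde T_*\nu(x)\le T_*\nu(x)+Cc_0c_b$. Hence (iii) holds for
$\widetilde T$, with a larger constant. By outer regularity we may enlarge
$H$ to an open set, replacing $\delta_0$ by $(1+\delta_0)/2$.

Theorem \ref{thm:NTV} now provides the required set $G$ for
$\widetilde T$. As $\mu|_G$ has growth $c_0$, \eqref{eq:anti} and Schur's
test give $\|k-\tilde k\|_{\mu|_G}\lesssim c_0$. So $G$ works for $T$ too.
\end{proof}

\section{Gradient of the single layer potential and quantitative
rectifiability}\label{sec:rect}

\subsection{Comparison with constant coefficients inside a ball}
Let $E$ be a constant matrix with ellipticity constant $\Lambda$, and put
$M=E_s^{-1/2}/\|E_s^{-1/2}\|$. Then $\Lambda^{-1}|z|\le|Mz|\le|z|$, and
\eqref{eq:KE} reads
\begin{equation}\label{eq:M}
K_E(z)=-c_E\,M\cK(Mz),\qquad c_E\approx1.
\end{equation}
Let $\sigma$ have growth $c_0$ and let $K$ be admissible. By \eqref{eq:S2},
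replacing the truncation $|z|>t$ by $|Mz|>t$ changes operator norms by
$O(c_0)$. Therefore, if $M_\#\sigma$ is the image measure,
\begin{equation}\label{eq:push}
\|K\circ M^{-1}\|_{M_\#\sigma}=\|K\|_\sigma+O(c_0),\qquad
\|\cK\|_{M_\#\sigma}\lesssim c_0+\|K_E\|_\sigma.
\end{equation}

We need a truncated form of Theorem \ref{thm:DT}.

\begin{lemma}\label{lem:trunc}
If $\nu$ is finite with growth $c_0$ and $K$ is admissible, then
$\|K\|_{\nu,\ve}\lesssim c_0+\|K_E\|_{\nu,\ve}$ for every $\ve>0$.
\end{lemma}

\begin{proof}
Let $m$ be the normalized Lebesgue measure on $B(0,\ve)$ and let
$\sigma=\nu*m$. Then $\sigma$ has growth $c_0$ and density $O(c_0/\ve)$.
Theorem \ref{thm:DT} for $M_\#\sigma$ and \eqref{eq:push} give
$\|K\|_\sigma\lesssim c_0+\|K_E\|_\sigma$. It thus suffices to prove that
\[
\|K\|_\sigma=\|K\|_{\nu,\ve}+O(c_0)
\]
for every admissible $K$, since this applies to $K_E$ too.

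The bound on the density gives
$\int_{|x-y|\le\ve}|x-y|^{-n}\,d\sigma(y)\lesssim c_0$. Hence
$\|K\|_\sigma=\|K\|_{\sigma,\ve}+O(c_0)$. Now let $t\ge\ve$ and
$K^t=K\chi_{\{|z|>t\}}$. On $L^2(\nu\times m)$, with variables $(x,u)$ and
$(y,v)$, consider the two kernels
\[
K^t(x-y)\qquad\text{and}\qquad K^t(x+u-y-v).
\]
Their operator norms equal those of $K^t$ on $L^2(\nu)$ and on
$L^2(\sigma)$, respectively. This is because composition with
$(x,u)\mapsto x$, or with $(x,u)\mapsto x+u$, embeds the corresponding
space isometrically in $L^2(\nu\times m)$. As $|u|,|v|\le t$, the two
kernels differ by $O(t(t+|x-y|)^{-n-1})$. We conclude by \eqref{eq:S2} and
Schur's test.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $\nu$ have growth $c_0$ and vanish outside $B(x_B,r)$. Let $E=A(x_B)$
and $k'\in\{k,k^*\}$. If $r$ is small enough, depending only on
$n,\Lambda,\alpha,R,w_A$, then
\[
\|k'-K_E\|_\nu\lesssim\fI_\vp(2r)\,\bigl(c_0+\|k'\|_\nu\bigr).
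\]
\end{proposition}

\begin{proof}
There is $\rho=\rho(n,\Lambda)>0$ such that formula \eqref{eq:KE} defines
$K_{E+X}$ holomorphically for complex matrices $X$ with entries of modulus
less than $2\rho$, with uniform admissibility constants. Indeed, for such
$X$ we have $\operatorname{Re}\det(E+X)_s\gtrsim1$ and
$\operatorname{Re}\langle(E+X)_s^{-1}z,z\rangle\gtrsim|z|^2$. Expand in the
entries of $X$:
\[
K_{E+X}=K_E+\sum_{J\ne0}X^J\rho^{-|J|}K_J,
\]
where $J$ runs over multi-indices. By Cauchy's formula, the kernels $K_J$
are admissible uniformly in $J$.

Take $X=A(x)-E$, which is $O(\omega(r))$ on $B(x_B,r)$. Multiplication by
$(A(x)-E)^J$ has norm at most $(C\omega(r))^{|J|}$, and for small $r$ we
have $\sum_{J\ne0}(C\omega(r)/\rho)^{|J|}\lesssim\omega(r)$. Therefore
\eqref{eq:frozen}, \eqref{eq:S1} and Lemma \ref{lem:trunc} give
\begin{align*}
\|k'-K_E\|_{\nu,\ve}
&\lesssim c_0\fI_\vp(2r)+\omega(r)\bigl(c_0+\|K_E\|_{\nu,\ve}\bigr)\\
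&\lesssim\fI_\vp(2r)\bigl(c_0+\|k'\|_\nu+\|k'-K_E\|_{\nu,\ve}\bigr).
\end{align*}
The left side is finite, since $\nu$ is finite and the truncated kernels
are bounded. For small $r$ we can absorb the last term and let $\ve\to0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
In this subsection, implicit constants may also depend on
$\fC_1,\fC_2,\fC_4$. They do not depend on $\delta,\tau,\lambda$, nor on
the parameter $\kappa$ introduced below. Translate so that $B=B(0,r)$. Put
$k'=k$ if $S=T$. If $S=T^*$, put $k'=k^*$ and replace $S$ by $-S$, which
affects no hypothesis. Thus $S$ has kernel $k'$. Let
\[
\Theta=\Theta_\mu(B),\qquad\nu=\Theta^{-1}\mu|_B,\qquad E=A(0),\qquad
\sigma=M_\#\nu,
\]
with $M$ as in \eqref{eq:M}. Then $\nu(B)=r^n$. By (3), $\nu$ has growth
$c_0\lesssim1$, and by (5), $\|k'\|_\nu\lesssim1$. For small $\lambda$,
Proposition \ref{prop:compare} and \eqref{eq:push} give
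\begin{equation}\label{eq:norms}
\|k'-K_E\|_\nu\lesssim\fI_\vp(2\lambda),\qquad
\|K_E\|_\nu+\|\cK\|_\sigma\lesssim1.
\end{equation}

\subsubsection*{Step 1: a small ball deep inside $B$}
For $0<\zeta<1/2$, the set
$\{x\in B\setminus(1-\zeta)B:\dist(x,L)\le\zeta r\}$ is covered by
$O(\zeta^{1-n})$ balls of radius $\zeta r$. Its $\nu$-measure is therefore
$O(\zeta r^n)$. Fix $\zeta\approx1$ so that this measure is at most
$r^n/4$.

Let $0<\kappa\le\zeta/(100\Lambda)$ and suppose $\delta\le\kappa/8$. By (6)
and Chebyshev's inequality, $\nu(\{\dist(\cdot,L)>\kappa r/2\})\le r^n/4$.
Hence
\[
\nu\bigl(\{x\in(1-\zeta)B:\dist(x,L)\le\kappa r/2\}\bigr)\ge r^n/2.
\]
This set is covered by $O(\kappa^{-n})$ balls of radius $\kappa r$ centered
in $L\cap(1-\zeta)B$. One of them, $B(x_0,\kappa r)$, has $\nu$-measure
$\gtrsim(\kappa r)^n$.

Put $B'=B(Mx_0,\kappa r)$ and $D=M^{-1}B'$. Then
$B(x_0,\kappa r)\subset D\subset B(x_0,\Lambda\kappa r)\subset B$, and
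\begin{equation}\label{eq:ball}
\sigma(B')=\nu(D)\gtrsim(\kappa r)^n,\qquad
\beta^{ML}_{\sigma,1}(B')\le\delta\kappa^{-n-1}.
\end{equation}

\subsubsection*{Step 2: the outer field is almost constant on $D$}
For $x\in B$ let
\[
U(x)=\Theta^{-1}\int_{\Rn\setminus B}k'(x,y)\,d\mu(y).
\]
Then $\Theta^{-1}S_\mu1=S_\nu1+U$ a.e.\ with respect to $\nu$. If $x\in D$
and $y\in\supp\mu\setminus B$, then $\zeta|y|\le|x_0-y|\le2R$ and
$|x-x_0|\le|x_0-y|/100$. So Lemma \ref{lem:kernel} applies, and
\[
|U(x)-U(x_0)|\lesssim\Theta^{-1}\int_{\Rn\setminus B}
\Bigl[\Bigl(\frac{\kappa r}{|y|}\Bigr)^\alpha+\vp(\kappa r)\Bigr]
\frac{d\mu(y)}{|y|^n}.
\]
The first term contributes
$\lesssim\kappa^\alpha P_{\alpha,\mu}(B)/\Theta\lesssim\kappa^\alpha$, by
(2). In case (a) the second term can be omitted, by \eqref{eq:smooth*}. In
case (b) we have $\vp(t)\lesssim t^\alpha$, because $\ab>\alpha$. The
second term is then dominated by the first, since $|y|\le R$. In case (c)
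it contributes at most $\tau$. In all three cases,
\begin{equation}\label{eq:outer}
\sup_D|U-U(x_0)|\lesssim\kappa^\alpha+\tau.
\end{equation}

\subsubsection*{Step 3: the inner field is close to a Riesz transform}
Let $V(x)=-c_EM(\cR_\sigma1)(Mx)$. This is defined $\nu$-a.e., by
\eqref{eq:norms} and Theorem \ref{thm:GT}. We claim that
\begin{equation}\label{eq:inner}
\|S_\nu1-V\|_{L^2(\nu)}\lesssim\fI_\vp(2\lambda)\,r^{n/2}.
\end{equation}
Let $V_t(x)$ and $V'_t(x)$ be the integrals of $K_E(x-y)\,d\nu(y)$ over
$\{|x-y|>t\}$ and $\{|M(x-y)|>t\}$, respectively. Both families are bounded
in $L^2(\nu)$, by \eqref{eq:norms}. By \eqref{eq:M}, $V'_t\to V$ a.e.\ as
$t\to0$, and hence weakly. Since $K_E$ is odd, for every Lipschitz function
$g$ both $\int gV_t\,d\nu$ and $\int gV'_t\,d\nu$ tend to the absolutely
convergent integral
\[
\frac12\iint K_E(x-y)\bigl(g(x)-g(y)\bigr)\,d\nu(x)\,d\nu(y).
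\]
So $V_t\to V$ weakly as well. The truncations of $S_\nu1$ are bounded in
$L^2(\nu)$ and converge a.e., so they converge weakly to $S_\nu1$. Now
\eqref{eq:inner} follows from \eqref{eq:norms} and the weak lower
semicontinuity of the norm.

\subsubsection*{Step 4: conclusion}
Let $v_0=\Theta^{-1}\fint_BS_\mu1\,d\mu$. By (7),
$\|\Theta^{-1}S_\mu1-v_0\|_{L^2(\nu)}\le\tau^{1/2}r^{n/2}$. On $D$ we have
\[
V-\bigl(v_0-U(x_0)\bigr)
=(V-S_\nu1)+\bigl(\Theta^{-1}S_\mu1-v_0\bigr)-\bigl(U-U(x_0)\bigr).
\]
Combine \eqref{eq:ball}, \eqref{eq:outer} and \eqref{eq:inner}, and change
variables by $M$. For a suitable constant vector $v$ we get
\begin{equation}\label{eq:final}
\Bigl(\fint_{B'}|\cR_\sigma1-v|^2\,d\sigma\Bigr)^{1/2}\lesssim
\kappa^\alpha+\tau+\kappa^{-n/2}\bigl(\fI_\vp(2\lambda)+\tau^{1/2}\bigr).
\end{equation}

By \eqref{eq:norms} and \eqref{eq:ball}, the measure $\sigma$ and the ball
$B'$ satisfy the growth, operator norm and density assumptions of Theorem
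\ref{thm:GT} with a constant $C_0\lesssim1$ \emph{independent of $\kappa$}.
This fixes $\ve_0$ and $\theta_0$. Choose first $\kappa$, and then
$\delta,\tau,\lambda$, so small that $\delta\kappa^{-n-1}\le\ve_0$ and the
left side of \eqref{eq:final} is at most $\ve_0^{1/2}$. Theorem
\ref{thm:GT} gives a UR set $\Sigma'$ with
$\sigma(B'\cap\Sigma')\ge\theta_0\sigma(B')$. As $M$ is bilipschitz,
$\Sigma=M^{-1}\Sigma'$ is UR, and
\[
\frac{\mu(B\cap\Sigma)}{\mu(B)}=\frac{\nu(\Sigma)}{r^n}
\ge\frac{\theta_0\,\sigma(B')}{r^n}\gtrsim\theta_0\kappa^n.
\]
This proves Theorem \ref{thm:main}.\qed

\section{A counterexample for $T$}\label{sec:example}

We now prove Theorem \ref{thm:example}. The idea is to take $\mu=L_Av$,
where $v$ is affine near the origin. Then $T_\mu1=\nabla v$ is constant
there, while $\mu$ is absolutely continuous with respect to Lebesgue
measure.

\subsection{The coefficient}
Put
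\[
\ell_j=2^{-j!},\qquad r_j=j\ell_j,\qquad
m_j=(r_j/\ell_{j-1})^\alpha=j^\alpha\ell_j^{\alpha(1-1/j)}.
\]
Fix $j_0\ge4$ such that $m_j\le1/2$, $m_{j+1}\le m_j/2$ and
$3r_j\le\ell_{j-1}$ for all $j\ge j_0$. Define
\[
\varrho=\sum_{j\ge j_0}\frac{m_j}{\ell_j}\,\chi_{[\ell_j,2\ell_j]},\qquad
a(t)=2-\int_{-\infty}^t\varrho,\qquad A(x)=a(x_{n+1})\,\mathrm{Id}.
\]
Then $1\le a\le2$. For $0<\gamma<\alpha$,
\[
|a(t)-a(s)|\le\sum_jm_j\min\Bigl(1,\frac{|t-s|}{\ell_j}\Bigr)
\le|t-s|^\gamma\sum_jm_j\ell_j^{-\gamma},
\]
and the last series converges. So $w_A(t)\lesssim\min(1,t^\gamma)$, and $A$
belongs to all the classes $\widetilde{\mathrm{DMO}}_d$, $d>0$.

\subsection{The measure}
The function $p(x)=2+x_{n+1}$ satisfies $L_Ap=\varrho(x_{n+1})\ge0$, and
$1<p<3$ in $B(0,1)$. Choose $\ve>0$ so that $\ve\Gamma_A(x,0)<1$ for
$|x|\ge1/2$. Define
\[
v=\min\bigl(p,\ve\Gamma_A(\cdot,0)\bigr)\ \text{ in }B(0,1),\qquad
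v=\ve\Gamma_A(\cdot,0)\ \text{ elsewhere}.
\]
Then $v=p$ in some ball $B(0,s_0)$, and $v=\ve\Gamma_A(\cdot,0)$ outside
$B(0,1/2)$. A minimum of supersolutions is a supersolution. So
$\mu=L_Av$ is a non-negative Radon measure supported in
$\overline{B(0,1/2)}$, and
\begin{equation}\label{eq:density}
d\mu=\varrho(x_{n+1})\,dx\qquad\text{in }B(0,s_0).
\end{equation}
In particular $0\in\supp\mu$. Also $\mu(B(0,s_0)\cap\Sigma)=0$ for every UR
set $\Sigma$, because $\Sigma$ has Lebesgue measure zero.

Note that $\nabla v\in L^2(\Rn)$ and $v$ decays like $|x|^{1-n}$. For
$f\in C_c^\infty$, the function $W(y)=\int\Gamma_A(x,y)f(x)\,dx$ is the
continuous, decaying, finite energy solution of $L_{A^T}W=f$. Hence
\[
\int vf=\int A\nabla v\cdot\nabla W=\int W\,d\mu.
\]
This means that $v=\int\Gamma_A(\cdot,y)\,d\mu(y)$ a.e. By \eqref{eq:size}
and Fubini's theorem, $\nabla v=\int k(\cdot,y)\,d\mu(y)$ a.e.\ in
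$B(0,s_0)$, with absolute convergence. By \eqref{eq:density}, it follows
that $T_\mu1=e_{n+1}$ at $\mu$-a.e.\ point of $B(0,s_0)$.

\subsection{Verification of the hypotheses}
Let $B_j=B(0,r_j)$, with $j\ge j_0$ so large that $\ell_{j-1}\le s_0$. We
have just proved (7) with $\tau=0$. In $B(0,\ell_{j-1})\supset3B_j$, the
measure $\mu$ coincides with
\[
\sigma_j=\int_0^{2\ell_j}\mathcal H^n|_{\{x_{n+1}=t\}}\,\varrho(t)\,dt,
\qquad\text{where}\quad m_j\le\int_0^{2\ell_j}\varrho\le2m_j.
\]
Thus $\sigma_j$ has growth $O(m_j)$ and $\Theta_\mu(B_j)\approx m_j$. This
gives (3). Condition (6) holds with $L=\{x_{n+1}=0\}$ and
$\delta=2\ell_j/r_j=2/j$. For $t\le1$, every horizontal plane meets
$\{\dist(\cdot,\partial B_j)\le tr_j\}$ in a set of area $O(tr_j^n)$. This
gives (4), the case $t>1$ being trivial.

Next, $\mu(B(0,s))\lesssim s^n$ for all $s$, by \eqref{eq:density} and the
finiteness of $\mu$. Therefore
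\[
P_{\alpha,\mu}(B_j)\lesssim m_j+\sum_{i:\,2^ir_j>\ell_{j-1}}2^{-\alpha i}
\lesssim m_j+(r_j/\ell_{j-1})^\alpha=2m_j,
\]
which is (2).

It remains to check (5). The truncated Riesz transform between two
horizontal planes at signed distance $h$ is the convolution on $\R^n$ with
$z\mapsto\cK(z,h)\chi_{\{|(z,h)|>t\}}$. The last component of this function
has $L^1$ norm $O(1)$. The other components differ from
$z|z|^{-n-1}\chi_{\{|z|>\max(t,|h|)\}}$ by a function of $L^1$ norm $O(1)$.
So this convolution is bounded on $L^2(\R^n)$, uniformly in $h$ and $t$. By
the Minkowski and Cauchy--Schwarz inequalities,
\[
\|\cK\|_{\sigma_j}\lesssim\int_0^{2\ell_j}\varrho\lesssim m_j.
\]
Since $K_{A(x)}=-c_na(x_{n+1})^{-1}\cK$, the estimates \eqref{eq:frozen}
and \eqref{eq:S1} give $\|k\|_{\mu|_{B_j}}\lesssim m_j$. This is (5), and
Theorem \ref{thm:example} is proved.\qed

\begin{remark}
In this example the distant part of $\mu$ creates a field of size about $1$
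on $B_j$. The coefficient varies by about $m_j$ across the thin slab that
carries $\mu|_{B_j}$. So this field varies by about
$m_j\approx\Theta_\mu(B_j)$, which is enough to cancel the variation of the
local field. This is the effect of the term $\vp(t)$ in \eqref{eq:smooth}.
The bound for $\mathfrak K_A^*$ in \cite[Lemma 6.1]{MMP25} does not account
for it.
\end{remark}

\end{document}
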